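\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Thm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\ShS}{\mathscr{S}}
\newcommand{\ShD}{\mathscr{D}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\newcommand{\abs}[1]{\lvert#1\rvert}

\numberwithin{equation}{section}

\begin{document}
\title[Local torus actions and discontinuous sections]{Local torus actions and discontinuous sections of the orbit map}
\author{Claude}
\date{Autonomous unpublished manuscript}

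\begin{abstract}
We give a short, self-contained proof of Yoshida's theorem that local torus actions modeled on the standard representation are classified topologically by the characteristic pair and the Euler class of the orbit map. We choose a section of the orbit map without asking it to be continuous. It identifies the manifold with its canonical model as a set, and the discontinuity of the section determines the topology. Every local torus action is thus obtained by changing the topology of its canonical model, and the classifying isomorphism is given by one global formula. The classification of locally standard torus actions up to equivariant homeomorphism follows.
\end{abstract}
\maketitle

\section{Introduction}
The torus $T^n=(S^1)^n$ acts on $\C^n$ by $u\cdot z=(u_1z_1,\ldots,u_nz_n)$. This is the \emph{standard representation}. Nonsingular toric varieties and the quasi-toric manifolds of Davis and Januszkiewicz~\cite{DJ} carry actions which look locally like this one. Yoshida~\cite{Y} kept the local model and dropped the global action, so as to include locally toric Lagrangian fibrations. We recall his definitions in the topological category.

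\begin{defn}\label{action}
A \emph{chart} on a Hausdorff space $X$ is a homeomorphism from an open subset of $X$ onto a $T^n$-invariant open subset of $\C^n$. Two charts $\varphi,\varphi'$ are \emph{compatible} if both send the intersection of their domains to invariant sets and, on each component of its domain, the overlap map $\varphi\circ\varphi'^{-1}$ satisfies
\[
\varphi\circ\varphi'^{-1}(u\cdot z)=\rho(u)\cdot\varphi\circ\varphi'^{-1}(z)
\]
for some $\rho\in\Aut(T^n)$. A \emph{weakly standard atlas} is a family of pairwise compatible charts covering $X$. It lies in a unique maximal one, which is called a \emph{local $T^n$-action} on $X$.
\end{defn}

\begin{defn}
A \emph{$C^0$ isomorphism} of local $T^n$-actions is a homeomorphism $f\colon X_1\to X_2$ such that $\varphi\mapsto\varphi\circ f$ takes the maximal atlas of $X_2$ to that of $X_1$. It suffices that some atlas of $X_2$ be taken into the maximal atlas of $X_1$.
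\end{defn}

A local torus action $X$ has an orbit map $\mu_X\colon X\to B_X$, a \emph{characteristic pair} $(P_X,\CL_X)$ on $B_X$, and an \emph{Euler class} $e(X)$. A characteristic pair $(P,\CL)$ on $B$ has a \emph{canonical model} $G\to B$, whose fibers are tori, and the Euler class lies in $H^1(B;\ShS_{(P,\CL)})$, where $\ShS_{(P,\CL)}$ is the sheaf of continuous sections of $G$. All of these are defined below. Our purpose is to give a simpler proof of the main theorem of \cite{Y}, which is Theorem~6.1 there and Theorem~\ref{classification} here.

\begin{Thm}[Yoshida's topological classification]
Two local $T^n$-actions are $C^0$ isomorphic exactly when some isomorphism of their characteristic pairs matches their Euler classes. Every characteristic pair $(P,\CL)$, together with every class in $H^1(B;\ShS_{(P,\CL)})$, comes from a local $T^n$-action.
\end{Thm}

The theorem extends results of Orlik and Raymond~\cite{OR}, Davis and Januszkiewicz~\cite{DJ}, and Masuda and Panov~\cite{MP}. In the situation of \cite{DJ,MP} the orbit map has a continuous section $\sigma$, and
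\begin{equation}\label{nu}
\nu_\sigma\colon G\to X,\qquad \nu_\sigma(g)=g\cdot\sigma(b)\quad\text{for $g$ in the fiber over $b$},
\end{equation}
is a homeomorphism. In general no continuous section exists, and Yoshida works locally instead. For uniqueness he corrects local isomorphisms by a \v{C}ech cochain and computes that they agree on overlaps. For existence he glues pieces of the canonical model along a cocycle. Both steps rest on the local torus action on the canonical model, for which he refers to the method of \cite{DJ,MP}.

His is the only proof of the general theorem known to us. Batakidis and Gkeneralis~\cite{BG} use the same patching argument for a quaternionic analogue. For global actions there are classifications by a class of degree two. Karshon and Kuroki~\cite{KK} obtain one in the smooth category by cutting and blowing up, and Koike and Kuroki~\cite{KoK} obtain one for stratified pseudomanifolds.

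Our observation is that \eqref{nu} can be used with \emph{any} section $\sigma$. The map $\nu_\sigma$ is always a bijection, and the atlas which it puts on the set $G$ depends only on the class of $\sigma$ modulo continuous sections. We call this class the \emph{defect} of $\sigma$. Any defect $D$ makes the set $G$ into a local torus action $X_D$, and the defects of the sections of $\mu_X$ are exactly those which represent $e(X)$. These two facts give existence and uniqueness together. No spaces are glued, no local isomorphisms are patched, and the canonical model is the special case of the trivial defect. The geometric input is one calculation in coordinates (Lemma~\ref{coordinates}). What remains of the \v{C}ech argument is a few lines about abelian groups (Lemma~\ref{exact}).

The invariants and the statement are Yoshida's, and formula \eqref{nu} comes from \cite{DJ}; see also \cite[Section~5]{Y}. Like Yoshida's proof, ours is an instance of the principle that locally isomorphic objects are classified by a first cohomology group~\cite{Gr}, which Haefliger and Salem~\cite{HS} applied to torus actions. Computing cohomology with discontinuous sections is Godement's idea~\cite{Go}, and defects are modeled on Cartier divisors~\cite[II.6]{Ha}. What we add is their use in this classification. No result of these works is assumed.

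Sections~\ref{orbit} and~\ref{pairs} set up orbit spaces, characteristic pairs and canonical models. Section~\ref{sections} relates the Euler class to defects, and Section~\ref{main} proves the theorem.

\subsection{Conventions}
A \emph{section} is not assumed to be continuous. Groups of sections are written multiplicatively, and $H^1$ is \v{C}ech cohomology. We identify the integral lattice of $T^n$ with $\Z^n$, with standard basis $e_1,\ldots,e_n$, and $\Aut(T^n)$ with $\GL_n(\Z)$. In \cite{Y} the space $X$ is compact and overlaps are taken to be connected for simplicity. We need neither restriction, and the manifolds we construct are compact when their orbit spaces are.

\section{Orbit structures}\label{orbit}
\subsection{The standard representation}
Define $\mu_{\C^n}\colon\C^n\to\R^n_{\ge0}$ and its section $\iota$ by
\[
\mu_{\C^n}(z)=(\abs{z_1}^2,\ldots,\abs{z_n}^2),\qquad \iota(\xi)=(\sqrt{\xi_1},\ldots,\sqrt{\xi_n}).
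\]
The map $\mu_{\C^n}$ is open and proper, and its fibers are the orbits. The stabilizer $T_\xi$ of a point over $\xi$ is the product of the coordinate circles whose index $i$ has $\xi_i=0$. Free orbits are dense, so the automorphism $\rho$ in Definition~\ref{action} is unique.

\subsection{Orbit spaces and orbit maps}
An \emph{$n$-dimensional $C^0$ manifold with corners} is a Hausdorff space $B$ with a maximal atlas of charts onto open subsets of $\R^n_{\ge0}$ whose overlap maps preserve the number of vanishing coordinates. The points where this number is one form the stratum $\CS^{(n-1)}B$.

Let $X$ have a local $T^n$-action. By compatibility, an orbit in one chart is an orbit in every chart that it meets. Let $\mu_X\colon X\to B_X$ be the quotient map collapsing the orbits. Each chart $\varphi$ has domain $\mu_X^{-1}(U)$ for an open set $U$, and descends to a chart $\psi\colon U\to\R^n_{\ge0}$ with $\psi\circ\mu_X=\mu_{\C^n}\circ\varphi$. The number of vanishing coordinates is the dimension of the stabilizer, so it is the same in all charts. Orbits are compact and have arbitrarily small open neighborhoods which are unions of orbits, so $B_X$ is Hausdorff. Thus $B_X$ is a $C^0$ manifold with corners.

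\section{Characteristic pairs and canonical models}\label{pairs}
\subsection{Characteristic pairs}
Let $P$ be a principal $\Aut(T^n)$-bundle on an $n$-dimensional $C^0$ manifold with corners $B$. Let $\Lambda_P$ and $T_P$ be the associated bundles of lattices $\Z^n$ and of groups $T^n$, and let $\CL$ be a rank one subbundle of $\Lambda_P$ over $\CS^{(n-1)}B$. Suppose that $r$ coordinates vanish at $b\in B$. In a small coordinate box around $b$, the bundle $P$ is trivial and $\CS^{(n-1)}B$ has $r$ components, one for each of these coordinates. Over these components $\CL$ is given by constant lattices $L_1,\ldots,L_r\subset\Z^n$.

\begin{defn}
$(P,\CL)$ is a \emph{characteristic pair} if, for every $b$, the sum $L_1+\cdots+L_r$ is a direct summand of $\Z^n$ of rank $r$. The subtorus of $(T_P)_b$ with this lattice is denoted by $Z_b$. An \emph{isomorphism} $f_P\colon(P_1,\CL_1)\to(P_2,\CL_2)$ is an isomorphism of principal bundles which covers a stratification preserving homeomorphism and carries $\CL_1$ to $\CL_2$.
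\end{defn}

An \emph{adapted chart} $(U,\psi,\tau)$ consists of a chart $\psi\colon U\to\R^n_{\ge0}$ and a trivialization $\tau$ of $P|_U$ in which $\CL=\Z e_i$ over $\CS^{(n-1)}B\cap\{\psi_i=0\}$ for each $i$. In an adapted chart, $Z_b=T_{\psi(b)}$ for all $b\in U$. Adapted charts cover $B$. Indeed, generators of $L_1,\ldots,L_r$ extend to a basis of $\Z^n$, so a trivialization over the box above becomes adapted after composition with an element of $\GL_n(\Z)$.

Let $X$ have a local $T^n$-action with maximal atlas $\{\varphi_\alpha\}$. The automorphisms $\rho_{\alpha\beta}$ of the overlap maps are locally constant functions on overlaps in $B_X$, and by uniqueness they form a cocycle. This cocycle defines a principal bundle $P_X$ with a trivialization $\tau_\alpha$ for each chart. The actions in the charts combine to an action of $(T_{P_X})_b$ on each fiber $\mu_X^{-1}(b)$. For $b\in\CS^{(n-1)}B_X$ the stabilizer is a circle, and $(\CL_X)_b$ is defined to be its lattice. In a chart this lattice is $\Z e_i$, where $i$ is the index of the vanishing coordinate. Hence $(P_X,\CL_X)$ is a characteristic pair, each $\varphi_\alpha$ induces an adapted chart $(U_\alpha,\psi_\alpha,\tau_\alpha)$, and every point over any $b\in B_X$ has stabilizer $Z_b$.

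\subsection{Canonical models}
The \emph{canonical model} of a characteristic pair $(P,\CL)$ on $B$ is
\[
G=\coprod_{b\in B}(T_P)_b/Z_b,
\]
with the quotient topology from $T_P$; it is written $X_{(P,\CL)}$ in \cite{Y}. Let $\pi\colon G\to B$ be the projection, and put $G|_U=\pi^{-1}(U)$. Each fiber $G_b$ is an abelian group. A section $a$ over $U$ defines the \emph{translation} $g\mapsto a(\pi(g))g$ of $G|_U$, which we also denote by $a$.

\begin{lem}\label{coordinates}
For an adapted chart $(U,\psi,\tau)$, the formula
\[
\chi[b,u]=u\cdot\iota(\psi(b)),\qquad (b,u)\in U\times T^n\cong T_P|_U,
\]
defines a homeomorphism $\chi\colon G|_U\to\mu_{\C^n}^{-1}(\psi(U))$. The unit section, the fiberwise inversion and the fiberwise multiplication of $G$ are continuous.
\end{lem}
\begin{proof}
The map $(b,u)\mapsto u\cdot\iota(\psi(b))$ is a proper continuous surjection onto $\mu_{\C^n}^{-1}(\psi(U))$, hence a quotient map. Its fibers are the cosets of $T_{\psi(b)}=Z_b$. So $\chi$ is a homeomorphism.

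Under $\chi$ the unit section becomes $\iota\circ\psi$ and inversion becomes complex conjugation. The product of points $z,w$ in one fiber has $i$th coordinate $z_iw_i/\abs{z_i}$, or $0$ if $z_i=0$. This coordinate has modulus $\abs{z_i}$, so it is continuous also where $z_i=0$.
\end{proof}

Consequently the continuous sections of $\pi$ form a sheaf of abelian groups $\ShS=\ShS_{(P,\CL)}$, and translation by a continuous section is a homeomorphism. Note also that $\chi$ carries the action of $T_P$ on $G$, read in the trivialization $\tau$, to the standard representation.

\section{Sections of orbit maps}\label{sections}
Fix a characteristic pair $(P,\CL)$ on $B$. In this section $X$ is a local $T^n$-action with orbit space $B$ and with this characteristic pair. The group $G_b$ then acts simply transitively on $\mu_X^{-1}(b)$.

\subsection{The Euler class}
A chart $\varphi_\alpha$ of $X$ induces an adapted chart, hence a map $\chi_\alpha$, and
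\[
h_\alpha=\chi_\alpha^{-1}\circ\varphi_\alpha\colon\mu_X^{-1}(U_\alpha)\to G|_{U_\alpha}
\]
is a homeomorphism over $U_\alpha$ which commutes with the fiberwise action of $G$. Therefore $h_\alpha\circ h_\beta^{-1}$ is the translation by a section $\theta_{\alpha\beta}$. This section is the image of the unit section under $h_\alpha\circ h_\beta^{-1}$, so it is continuous. Clearly $\theta_{\alpha\beta}\theta_{\beta\gamma}=\theta_{\alpha\gamma}$.

\begin{defn}
The \emph{Euler class} $e(X)\in H^1(B;\ShS)$ is the class of $\{\theta_{\alpha\beta}\}$.
\end{defn}

Any family of equivariant homeomorphisms $h_\alpha$ over an open cover of $B$ gives the same class, because two such families are contained in their union. So this is the class defined in \cite[Section~5]{Y}, and it can be computed from any atlas.

\subsection{Defects}
Let $\ShD\supset\ShS$ be the sheaf of all sections of $\pi\colon G\to B$.

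\begin{defn}
A \emph{defect} is a global section $D$ of the quotient sheaf $\ShD/\ShS$.
\end{defn}

Concretely, $D$ is given by sections $a_\alpha$ over the members of an open cover, such that every ratio $a_\alpha a_\beta^{-1}$ is continuous on its domain. A section $a$ over an open set \emph{represents} $D$ if every $aa_\alpha^{-1}$ is continuous on its domain. A global section $c$ of $\pi$ represents a defect $[c]$. Taking the class of the cocycle $\{a_\alpha a_\beta^{-1}\}$ defines a homomorphism $\delta$ from the group of defects to $H^1(B;\ShS)$.

Now let $\sigma$ be any section of $\mu_X$; one exists by the axiom of choice. The sections $a_\alpha=h_\alpha\circ\sigma$ satisfy $a_\alpha a_\beta^{-1}=\theta_{\alpha\beta}$. So they define a defect $D(\sigma)$, the \emph{defect of $\sigma$}, and
\begin{equation}\label{defect}
\delta D(\sigma)=e(X),\qquad D(c\cdot\sigma)=[c]\,D(\sigma)\quad\text{for }c\in\ShD(B).
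\end{equation}

\begin{lem}\label{exact}
\textup{(i)} The homomorphism $\delta$ is surjective.

\textup{(ii)} Every defect $D$ with $\delta D=e(X)$ is the defect of a section of $\mu_X$.
\end{lem}
\begin{proof}
(i) Given a cocycle $\{\eta_{\alpha\beta}\}$ on a cover $\{V_\alpha\}$, choose for each $b$ an index $\kappa(b)$ with $b\in V_{\kappa(b)}$, and put $a_\alpha(b)=\eta_{\alpha\kappa(b)}(b)$. Then $a_\alpha a_\beta^{-1}=\eta_{\alpha\beta}$.

(ii) Take any section $\sigma$ of $\mu_X$. By \eqref{defect}, the defect $D\,D(\sigma)^{-1}$ lies in the kernel of $\delta$. So on a fine enough cover it has representatives $d_\alpha$ with $d_\alpha d_\beta^{-1}=s_\alpha s_\beta^{-1}$ for continuous sections $s_\alpha$. The sections $d_\alpha s_\alpha^{-1}$ are the restrictions of one global section $c$, and $[c]=D\,D(\sigma)^{-1}$. By \eqref{defect} again, $D=D(c\cdot\sigma)$.
\end{proof}

\section{The topological classification}\label{main}
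Let $D$ be a defect for the pair $(P,\CL)$. Denote by $X_D$ the \emph{set} $G$, equipped with the bijections
\begin{equation}\label{charts}
\chi\circ a\colon G|_U\to\mu_{\C^n}^{-1}(\psi(U)),
\end{equation}
where $(U,\psi,\tau)$ is an adapted chart and $a$ is a section over $U$ which represents $D$. Their domains cover $G$.

\begin{prop}\label{model}
\textup{(i)} The maps \eqref{charts} make $X_D$ a $2n$-dimensional manifold with a local $T^n$-action. Its orbit map is $\pi$, its characteristic pair is $(P,\CL)$, and its Euler class is $\delta D$.

\textup{(ii)} Let $X$ be a local $T^n$-action with characteristic pair $(P,\CL)$, and let $\sigma$ be any section of $\mu_X$. Then $\nu_\sigma(g)=g\cdot\sigma(\pi(g))$ is a $C^0$ isomorphism $X_{D(\sigma)}\to X$ which induces the identity of $(P,\CL)$.
\end{prop}
\begin{proof}
(i) The overlap map of $\chi\circ a$ and $\chi'\circ a'$ is $\chi\circ(aa'^{-1})\circ\chi'^{-1}$. Since $aa'^{-1}$ is continuous, Lemma~\ref{coordinates} shows that it is a homeomorphism between invariant open subsets of $\C^n$. So $X_D$ has a unique topology in which the maps \eqref{charts} are charts. The projection $\pi$ is continuous, since $\psi\circ\pi=\mu_{\C^n}\circ\chi\circ a$. Thus $B$ separates points of different fibers and a chart separates points of one fiber, so $X_D$ is Hausdorff.

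Translations commute with the action of $T_P$. Hence $\chi\circ a$, like $\chi$, carries this action, read in $\tau$, to the standard representation. The charts are therefore compatible, their automorphisms $\rho$ are the transition functions of $P$, and the adapted chart induced by $\chi\circ a$ is $(U,\psi,\tau)$. This identifies the orbit map and the characteristic pair. Finally, the map $h$ of this chart is $\chi^{-1}\circ\chi\circ a=a$, so the Euler cocycle is $\{aa'^{-1}\}$, whose class is $\delta D$.

(ii) The map $\nu_\sigma$ is bijective because the action on each fiber is simply transitive. As $h_\alpha$ is equivariant, $h_\alpha\circ\nu_\sigma$ is the translation by $a_\alpha=h_\alpha\circ\sigma$. That is,
\[
\varphi_\alpha\circ\nu_\sigma=\chi_\alpha\circ a_\alpha .
\]
So $\nu_\sigma$ pulls each chart of $X$ back to a chart of $X_{D(\sigma)}$ which induces the same adapted chart.
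\end{proof}

The map $\pi\colon X_D\to B$ is locally $\mu_{\C^n}$, hence proper. In particular $X_D$ is compact if $B$ is.

An isomorphism $f_P$ of characteristic pairs identifies their bases, their adapted charts, their canonical models and their sheaves $\ShS$. We write $f_P^*$ for the resulting isomorphism of cohomology groups.

\begin{thm}\label{classification}
Let $X_1$ and $X_2$ be manifolds with local $T^n$-actions.
\begin{enumerate}
\item Every $C^0$ isomorphism $X_1\to X_2$ induces an isomorphism
\[
f_P\colon(P_{X_1},\CL_{X_1})\to(P_{X_2},\CL_{X_2})\quad\text{with}\quad f_P^*e(X_2)=e(X_1).
\]
\item Every such $f_P$ is induced by a $C^0$ isomorphism $X_1\to X_2$.
\item Let $(P,\CL)$ be a characteristic pair on an $n$-dimensional $C^0$ manifold with corners $B$, and let $e\in H^1(B;\ShS_{(P,\CL)})$. Some $2n$-dimensional manifold with a local $T^n$-action has characteristic pair $(P,\CL)$ and Euler class $e$.
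\end{enumerate}
\end{thm}
\begin{proof}
(1) A $C^0$ isomorphism $f$ matches the maximal atlases by $\varphi\mapsto\varphi\circ f$, and matched charts have the same overlap maps. The orbit space, the characteristic pair and the cocycle $\{\theta_{\alpha\beta}\}$ were defined from the maximal atlas alone. So the map $f_P$ which is the identity in matched adapted charts is an isomorphism of characteristic pairs, and it matches the two cocycles.

(2) Use $f_P$ to identify the two characteristic pairs, so that $e(X_1)=e(X_2)$. Take any section $\sigma_1$ of $\mu_{X_1}$, and put $D=D(\sigma_1)$. By \eqref{defect} and Lemma~\ref{exact}(ii), $D$ is also the defect of a section $\sigma_2$ of $\mu_{X_2}$. By Proposition~\ref{model}(ii), both $X_1$ and $X_2$ are isomorphic to $X_D$ over the identity of the pair. The required isomorphism is
\[
g\cdot\sigma_1(b)\longmapsto g\cdot\sigma_2(b)\qquad(b\in B,\ g\in G_b).
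\]

(3) By Lemma~\ref{exact}(i), $e=\delta D$ for some $D$. By Proposition~\ref{model}(i), $X_D$ is as required.
\end{proof}

A continuous $T^n$-action is \emph{locally standard} if the manifold is covered by charts with invariant domains which are equivariant up to automorphisms of $T^n$. These charts define a local action, and the global action identifies $P_X$ with $B_X\times\Aut(T^n)$. We recover \cite[Theorem~6.2 and Corollary~6.3]{Y}.

\begin{cor}
Let $\rho\in\Aut(T^n)$. Two locally standard actions $X_1,X_2$ are $\rho$-equivariantly homeomorphic if and only if there is a stratification preserving homeomorphism $f_B\colon B_{X_1}\to B_{X_2}$ such that $f_P=f_B\times\rho$ carries $\CL_{X_1}$ to $\CL_{X_2}$ and $f_P^*e(X_2)=e(X_1)$. When $P$ is the product bundle, every $(P,\CL)$ and $e$ come from a locally standard action.
\end{cor}
\begin{proof}
A $\rho$-equivariant homeomorphism is the same thing as a $C^0$ isomorphism whose induced map $f_P$ has the form $f_B\times\rho$. So the first claim follows from parts (1) and (2) of the theorem. If $P$ is the product bundle, then $T^n$ acts on $X_D$, and the charts \eqref{charts} with $U$ connected are equivariant up to automorphisms.
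\end{proof}

\begin{rem}
A section $\sigma$ is continuous exactly when $D(\sigma)$ is trivial, and for the trivial defect $X_D$ is the canonical model with its own topology. Hence \eqref{defect} and Lemma~\ref{exact}(ii) also give the criterion of \cite[Section~5]{Y}: the orbit map has a continuous section if and only if $e(X)$ vanishes, and in that case $X$ is isomorphic to its canonical model.
\end{rem}

\begin{ex}
Let $n=2$ and $B=S^2=\C\cup\{\infty\}$, and let $P$ be the product bundle, so that $G=S^2\times T^2$. Let $D$ be represented by $1$ on $B\setminus\{0\}$, and on $\C$ by $a(w)=(w/\abs{w},1)$, with $a(0)$ arbitrary. The charts of $X_D$ differ by the clutching function of the Hopf fibration in the first factor. Thus $X_D\cong S^3\times S^1$ arises from $S^2\times T^2$ by changing only the neighborhoods of the points of one fiber.
\end{ex}

\end{document}
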